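\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\A}{\mathbb{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

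\title{A Convergent Kernel for the\\ Mirabolic Trace Formula for $\mathfrak{gl}(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fourier invariance in Cheng's mirabolic trace formula for $\mathfrak{gl}(n)$ is deduced from a single recursion between theta series, which replaces a divergent sum over parabolic subgroups. The convergence, the meromorphic continuation and the expression in zeta functions are also proved, over any global field and for all Schwartz functions.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a global field with adele ring $\A$, and let $G=\GL(n)$ act on $\fg=\mathfrak{gl}(n)$ and on the space $V$ of row vectors. By Poisson summation, the kernel function
\[
K(g;f)=\sum_{X\in\fg(F)}f(g^{-1}Xg),\qquad f\in\cS(\fg(\A)),
\]
does not change when $f$ is replaced by its Fourier transform $\widehat f$. To obtain a trace formula one must regularize its integral over $g$. Chaudouard \cite{C02} did so by the truncation of Arthur \cite{A78}. Cheng \cite{Ch20} adapted the method of Zagier \cite{Z81} and Jacquet--Zagier \cite{JZ87}, in which the kernel is integrated against an Eisenstein series. For $\Phi\in\cS(V(\A))$ he attached an integral $I_\fo$ to each conjugacy class $\fo\subset\fg(F)$. His main theorem \cite[Theorem 4.4]{Ch20} is the identity
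\begin{equation}
\sum_\fo I_\fo(s;f,\Phi)=\sum_\fo I_\fo(s;\widehat f,\Phi),
\tag{Theorem \ref{main}}
\end{equation}
in which each side converges absolutely for $\re(s)>1$ and has a meromorphic continuation, and each term is an entire multiple of a product of zeta functions.

In \cite{Ch20} the identity is derived from an alternating sum over all rational parabolic subgroups. A note at the head of that paper reports that this sum diverges, and suggests an induction on $n$ as a possible repair. I know of no later proof.

The goal of this paper is to prove the theorem without that sum. For a vector $w\neq0$, repeated Poisson summation writes the theta distribution $\Theta_V(f)=K(1;f)$ as
\[
\Theta_V(f)=\sum_{w\in W\subset V}(\Theta_{W,w}\otimes\Theta_{V/W})(f_W),
\]
where $f_W$ is a constant term and $\Theta_{W,w}$ is an explicit, absolutely convergent series. Solving this recursion formally for $\Theta_{V,w}$ gives the divergent sum of \cite{Ch20}. But there is no need to solve it. As it stands it shows by induction that $\Theta_{V,w}$ is Fourier invariant, and one unfolding turns $\Theta_{V,w}$ into $\sum_\fo I_\fo$. No signs, truncation or separate treatment of regular classes are needed. This is the simplification offered here, and it occupies Section \ref{kernel}.

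The later sections concern the zeta functions. They are longer than the corresponding passages of \cite{Ch20}, because they must deal with three points not treated there: extra local poles which have to cancel (Remark \ref{square}), inseparable polynomials, and the convergence of the sum over $\fo$ after continuation.

The basic step of Section \ref{kernel}, which sorts $X$ by the subspace that $w$ generates and applies Poisson summation to the off-diagonal block, comes from \cite[Proposition 4.2]{Ch20}. Its iteration resembles the Fourier expansion of Piatetski-Shapiro and Shalika, which Yang \cite{Y26} uses for the group $\GL(n)$. The recursion is modelled on Hall algebra identities for framed representations, as in \cite{ER09}. Section \ref{class} borrows the deformation of a grading from Gomez--Gourevitch--Sahi \cite{GGS17}, and the equations of the Hilbert scheme of the plane from Nakajima \cite{N99}. Section \ref{poles} uses Stanley's decomposition of $P$-partitions \cite{S72}, and Godement sections as in Jacquet \cite{J09}. For regular classes, related local results are due to Rossmann \cite{R17} and Lu \cite{L24}. No result of \cite{Ch20} is assumed.

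\section{Preliminaries and a motivating example}

\paragraph{Algebraic preliminaries}
Operators act on the right, and $X^g=g^{-1}Xg$. A flag $0=V_0\subsetneq\dots\subsetneq V_r=V$ with quotients $W_i=V_i/V_{i-1}$ has stabilizer $P=MU_P$, where $M=\prod\GL(W_i)$. Write $\fm,\fu$ for the Lie algebras of $M,U_P$. A family $Y=(Y_i)$ of linear maps $Y_i:W_i\to W_{i+1}$ defines a linear form $U\mapsto\tr(YU)$ on $\fu$.

Let $\fo\subset\fg(F)$ be the class with invariant factors $p_r\mid\dots\mid p_1$. Its \emph{standard triple} $(X,Y,e)$ is defined as follows: $W_j=F[t]/(p_j)$, the operator $X\in\fm$ is multiplication by $t$, the maps $Y_j$ are the projections, and $e=1\in W_1$. We identify $\bigoplus W_j$ with $V$ so that $P$ is standard. Then
\begin{equation}\label{triples}
XY=YX,\qquad eF[X]=W_1,\qquad\text{every $Y_i$ is onto}.
\end{equation}
Conversely, any rational triple satisfying \eqref{triples} is a sequence of quotients of a cyclic $F[t]$-module. So, as $P$ runs over the standard parabolic subgroups, such triples form exactly one $M(F)$-orbit for each class $\fo$, with trivial stabilizer.

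\paragraph{Analytic preliminaries}
Fix a non-trivial character $\psi$ of $\A/F$, and define $\widehat f$ by the pairing $\overline\psi(\tr(XX'))$. Adelic vector spaces and unipotent groups carry the measures for which their rational points have covolume one. Let $K$ be the standard maximal compact subgroup, and write $\mathrm dg=\delta_P(h)^{-1}\dd u\dd h\dd\kappa$ for $g=uh\kappa\in U_PMK$. Put $(gf)(X)=f(X^g)$, and for $X\in\fm$ put
\[
f_P(X,Y)=\int_{\fu(\A)}f(X+U)\,\overline\psi(\tr(YU))\dd U.
\]
For rational $X,Y$ this does not depend on the rational lift of $X$ to $\operatorname{Lie}P$. A change of variables gives, for $h\in M(\A)$ and $u\in U_P(\A)$,
\begin{equation}\label{transform}
\begin{aligned}
(hf)_P(X,Y)&=\delta_P(h)f_P(X^h,Y^h),\\
(uf)_P(X,Y)&=\psi\big(\tr([Y,X](u-1))\big)f_P(X,Y).
\end{aligned}
\end{equation}

\begin{definition}
The mirabolic integral of a class $\fo$ with standard triple $(X,Y,e)$ is
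\begin{equation}\label{Io}
\begin{aligned}
I_\fo(s;f,\Phi)&=\int_{U_P(\A)\backslash G(\A)}(gf)_P(X,Y)\,\Phi(eg)\,|\det g|^s\dd g\\
&=\int_K\int_{M(\A)}(\kappa f)_P(X^h,Y^h)\,\Phi(eh\kappa)\,|\det h|^s\dd h\dd\kappa.
\end{aligned}
\end{equation}
\end{definition}

This is the integral of \cite[Definition 4.1]{Ch20}, unfolded over $M(F)$. The vectors occurring there are $e,eY,eY^2,\dots$.

Factor $p_j=\prod_iq_i^{m_{ij}}$ into distinct monic irreducible polynomials. Let $E_i=F[t]/(q_i)$, and let $\lambda_i$ be the Young diagram with rows $m_{i1}\geq m_{i2}\geq\cdots$. Put
\begin{equation}\label{zeta}
\zeta_\fo(s)=\prod_i\prod_{\beta\in\lambda_i}\zeta_{E_i}\big(h(\beta)s-a(\beta)\big),
\end{equation}
where $h(\beta)$ and $a(\beta)$ are the hook length and the arm length of the box $\beta$. Zeta functions include their archimedean factors.

\paragraph{The example of $\mathfrak{gl}(2)$}
Let $w=[0,1]$ and $X=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$, and let $\widetilde f(a,b^*,c,d)$ be the Fourier transform of $f$ in $b$. Then
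\[
\Theta_V(f)=\sum_{a,d}\ \sum_{(b^*,c)\neq(0,0)}\widetilde f(a,b^*,c,d)+\sum_{a,d}\widetilde f(a,0,0,d).
\]
The left side and the last sum are invariant under $f\mapsto\widehat f$. Hence so is the first sum, which will be $\Theta_{V,w}(f)$. Its terms with $c\neq0$ give the regular classes. In its other terms, integration over the upper unipotent group forces $a=d$, and these give the central classes.

\section{The kernel function and its Fourier invariance}\label{kernel}

In this section vectors, subspaces and maps are rational over $F$.

\begin{definition}
Let $0\neq w\in V$. A \emph{chain} consists of subspaces $0=V_0\subsetneq\dots\subsetneq V_r\subset V$ with $w\in V_1$, operators $X_i$ on $W_i=V_i/V_{i-1}$, and linear maps $Y_i:W_i\to W_{i+1}$ for $i<r$, such that $w$ generates $W_1$ under $X_1$ and the image of $Y_i$ generates $W_{i+1}$ under $X_{i+1}$. Put
\[
\Theta_{V,w}(f)=\sum_{\text{chains with }V_r=V}f_P(X,Y).
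\]
\end{definition}

Here $X$ and $Y$ are not required to commute. All convergence questions in this section are settled by the next lemma.

\begin{lemma}\label{convergence}
Let $R=\fm\times\prod\Hom(W_i,W_{i+1})\times\prod W_i^{k_i}$, with any $k_i\geq0$. Let $R'\subset R(F)$ be the set of points whose vectors generate $\bigoplus W_i$ under $X$ and $Y$. For $\phi\in\cS(R(\A))$ and large $\sigma$,
\[
\int_{M(F)\backslash M(\A)}\sum_{z\in R'}|\phi(zh)|\,|\det h|^\sigma\dd h<\infty.
\]
\end{lemma}

\begin{proof}
Apply all words of length at most $n$ in $X,Y$ to the vectors of $z$, and let $\Xi_i(z)$ be the matrix whose rows are the $W_i$-components of the results. The map $\Xi=(\Xi_i)$ is polynomial and $M$-equivariant. For $z\in R'$ the words of length less than $n$ already span. Hence each $\Xi_i(z)$ has rank $\dim W_i$, and $\Xi(z)$ determines $z$. As $\Xi$ is polynomial, $|\phi|\leq\prod\Psi_i\circ\Xi_i$ for some Schwartz functions $\Psi_i\geq0$. The integral is therefore at most a product of integrals
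\[
\int_{\GL_m(F)\backslash\GL_m(\A)}\ \sum_{\substack{\Xi\in\mathrm{Mat}_{N\times m}(F)\\ \operatorname{rank}\Xi=m}}\Psi(\Xi h)\,|\det h|^\sigma\dd h.
\]
This is an Eisenstein series for a maximal parabolic subgroup of $\GL(N)$, which converges for $\sigma>N$ by Godement's criterion \cite[II.1.5]{MW95}.
\end{proof}

For $W\subset V$, let $f_W$ be the function on the adelic points of $\mathfrak{gl}(W)\times\mathfrak{gl}(V/W)$ obtained by integrating $f$ along $\Hom(V/W,W)$.

\begin{proposition}\label{recursion}
The identity
\begin{equation}\label{rec}
\Theta_V(f)=\sum_{w\in W\subset V}(\Theta_{W,w}\otimes\Theta_{V/W})(f_W)
\end{equation}
holds, and its right side is an absolutely convergent multiple series. Moreover $\Theta_{V,w}(\widehat f)=\Theta_{V,w}(f)$.
\end{proposition}

\begin{proof}
We begin with convergence. After appending $V$ to the flag if necessary, each term has the form $(\gamma f)_P(X,Y)$ with $P$ standard and $\gamma\in P(F)\backslash G(F)$. Attach to $(X,Y)$ the vector $w\gamma^{-1}\in W_1$ and the images of the rows of $\gamma^{-1}$ in the last quotient of the flag. This gives a point $z\in R'$. Let $g$ lie in a small compact neighbourhood of $1$, and write $\gamma g=uh\kappa$. By \eqref{transform} the term has absolute value $\delta_P(h)|(\kappa g^{-1}f)_P(X^h,Y^h)|$. The vectors of $zh$ come from $wg\kappa^{-1}$ and the rows of $g\kappa^{-1}$, so they stay in a compact set. The term is thus at most $\delta_P(h)\phi(zh)$ for a fixed $(M\cap K)$-invariant Schwartz function $\phi$. Sum over $z$ and $\gamma$, average over $g$, and apply Lemma \ref{convergence}.

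To prove \eqref{rec}, sort the elements $X\in\fg(F)$ by the subspace $V_1=wF[X]$. Given $V_1$, such an element consists of an operator $X_1$ on $V_1$ with cyclic vector $w$, an arbitrary operator $X'$ on $V/V_1$, and an arbitrary block in $\Hom(V/V_1,V_1)$. Poisson summation replaces this block by a map $Y_1:V_1\to V/V_1$. If $Y_1=0$, stop. Otherwise sort $X'$ by the subspace $V_2/V_1$ which the image of $Y_1$ generates under $X'$, apply Poisson summation to the block $\Hom(V/V_2,V_2/V_1)$, and continue. The process stops after $r\leq n$ steps. It has then produced each chain exactly once, together with an arbitrary operator on $V/V_r$. Grouping the terms by $W=V_r$ gives \eqref{rec}.

Finally, $f\mapsto f_W$ commutes with the Fourier transform, because a parabolic subalgebra is the orthogonal complement of its nilradical. By Poisson summation and induction on the dimension, the left side of \eqref{rec} and all terms with $W\neq V$ are invariant under $f\mapsto\widehat f$. The one remaining term is $\Theta_{V,w}(f)$.
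\end{proof}

\begin{proposition}\label{unfolding}
For large $\re(s)$,
\[
\int_{G(F)\backslash G(\A)}\sum_{w\neq0}\Theta_{V,w}(gf)\,\Phi(wg)\,|\det g|^s\dd g=\sum_\fo I_\fo(s;f,\Phi).
\]
Both sides converge absolutely and are invariant under $f\mapsto\widehat f$.
\end{proposition}

\begin{proof}
Unfolding the sum over flags turns the left side into
\[
\sum_{P\text{ standard}}\int_{P(F)\backslash G(\A)}\sum_{(X,Y,w)}(gf)_P(X,Y)\,\Phi(wg)\,|\det g|^s\dd g,
\]
where the triples are those defining a chain on the flag of $P$. This converges absolutely by \eqref{transform} and Lemma \ref{convergence}. By \eqref{transform} again, integration over $U_P(F)\backslash U_P(\A)$ retains exactly the triples with $XY=YX$. For these the image of $Y_i$ is a submodule, so $Y_i$ is onto. They are the triples \eqref{triples}, and the $M(F)$-orbit belonging to $\fo$ unfolds to \eqref{Io}. The invariance follows from Proposition \ref{recursion}, since $\widehat{gf}=g\widehat f$.
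\end{proof}

\section{Contributions from a single conjugacy class}\label{class}

Fix a class $\fo$ with standard triple $(X,Y,e)$. For large $\re(s)$ and factorizable data, \eqref{Io} is an Euler product. Its factor $I_{\fo,v}(s;\varphi)$ at a place $v$ makes sense for any Schwartz function $\varphi$ on $(\fg\times V)(F_v)$ in place of $f_v\otimes\Phi_v$. This factor is built from the rows of the diagrams $\lambda_i$. We rewrite it in terms of their diagonals, which is the form in which hook lengths appear.

\paragraph{Coordinates}
The Chinese remainder theorem and $q_i$-adic expansion identify
\[
V=\bigoplus_iE_i[x,y]\big/\big(x^ay^b:\ a\geq m_{i,b+1}\big).
\]
Here $\alpha(t)x^ay^b$, with $\deg\alpha<\deg q_i$, stands for $\alpha q_i^a$ in the factor $F[t]/(q_i^{m_{i,b+1}})$ of $W_{b+1}$. The monomials $x^ay^b$ are the boxes of $\lambda_i$. We take the vectors $t^cx^ay^b$ as the standard basis of $V$. Let $\tau:E_i\to F$ be the coefficient of $t^{\deg q_i-1}$. On each summand
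\[
X=D+\tau\otimes x,\qquad Y=y,\qquad e=1,
\]
where $D$ is multiplication by the scalar $t\in E_i$.

For the rest of this section extend scalars to $k=F_v$. Let $\rho=\prod q_i$. The algebra $A=k[D]=k[t]/(\rho)$ is the product of the completions of the $E_i$ above $v$, even if $\rho$ is inseparable. The sum $\tau:A\to k$ of the forms above is non-degenerate. Let $\fh=\End_A(V)$, and define a map $U\mapsto\overline U$ from $\fg$ to $\fh$ by
\[
\tr(bU)=\tau\big(\tr_A(b\overline U)\big)\qquad(b\in\fh).
\]
This is a surjection of $\fh$-bimodules with kernel $[D,\fg]$. It preserves degrees in $x$ and $y$, and it sends $X-D$ to $x$. For a nilpotent class, $D=0$ and the map is the identity.

\paragraph{The graded integral}
Grade $V$ by giving $x^ay^b$ its \emph{content} $a-b$, and grade $\fg$ and $\fh$ accordingly. Subscripts now denote graded pieces. Let $Q=LU_Q$ be the parabolic subgroup with Lie algebra $\fg_{\geq0}$, and put
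\[
H=\fh_0^\times=\prod_c\GL_A(V_c),\qquad N=H\cap U_P,\qquad\fn=\fh_1\cap\fu.
\]
Define $\overline\varphi\in\cS(\fh_1\times V_0)$ by integrating $\varphi(D+U,w)$ along the fibres of the map $(U,w)\mapsto(\overline{U_1},w_0)$ on $\fg_{\geq1}\times V_{\geq0}$.

Consider one field factor $E$ of $A$, with diagram $\lambda$, and let $\psi_E=\psi\circ\tau$. Let $d_c$ be the number of boxes of content $c$, and let $[\,\cdot\,]$ be $1$ or $0$ as the enclosed condition holds or fails. For parameters $\mathbf s=(s_c)$ and a Schwartz function $\Psi$, define on this factor
\begin{equation}\label{Z}
\begin{aligned}
Z(\mathbf s;\Psi)=\int_{N\backslash H}&\Big(\int_\fn\Psi\big((x+U)^h,eh\big)\,\overline{\psi_E}(\tr_E(yU))\dd U\Big)\\
&\times\prod_c|\det h_c|_E^{s_c+d_{c-1}-d_c+[c=0]}\dd h.
\end{aligned}
\end{equation}
Let $Z(s;\cdot)$ be the tensor product of these distributions over the factors of $A$, specialized at
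\begin{equation}\label{specialize}
s_c=s-\eta_c,\qquad\eta_c=d_{c+1}-d_c+[c\geq0].
\end{equation}

\begin{proposition}\label{graded}
There is a constant $c_v$, independent of $s$ and $\varphi$, such that for large $\re(s)$
\[
I_{\fo,v}(s;\varphi)=c_v\int_{K_v}\int_{H\backslash L}Z\big(s;\overline{l\kappa\varphi}\big)\,|\det l|^s\,\delta_Q(l)^{-1}\dd l\dd\kappa.
\]
\end{proposition}

\paragraph{Deforming the grading}
For $0\leq\eps<1$ give $x^ay^b$ the weight $a\eps-b$. Until the proof of Proposition \ref{graded}, subscripts refer to this weight. Thus $D$, $X-D$ and $Y$ have weights $0$, $\eps$ and $-1$. Let $Q_\eps$ be the parabolic subgroup with Lie algebra $\fg_{\geq0}$. The unipotent group
\[
N_\eps=1+\fh_{>0}+\fg_{>\eps}
\]
preserves the affine space $(X+\fg_{>\eps})\times(e+V_{>0})$. Let $\cD_\eps$ be the space of $N_\eps$-invariant tempered distributions $\ell$ on this affine space for which $\psi(\tr(Y\,\cdot\,))\,\ell$ is invariant under translation by $\fg_{\geq1}\times V_{\geq1-\eps}$. For $\ell\in\cD_\eps$ put
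\[
I_\ell(s;\varphi)=\int_{N_\eps\backslash G}\ell(g\varphi)\,|\det g|^s\dd g.
\]
If $k$ is non-archimedean with residue cardinality $q_v$, we read this as a formal series in $q_v^{-s}$.

\begin{lemma}\label{decay}
For $g\in Q_\eps$ let
\[
z(g)=\big(X^g\bmod\fg_{>\eps},\ Y^g\bmod\fg_{>-1},\ eg\bmod V_{>0}\big).
\]
Then $g\mapsto(z(g),\det g^{-1})$ is a closed embedding of $N_\eps\backslash Q_\eps$. If $k$ is non-archimedean, then $\ell(g\varphi)=0$ for large $z(g)$, and $I_\ell$ is a well-defined Laurent series. If $k$ is archimedean, there is a constant $C$ such that for every $B$
\[
|\ell(g\varphi)|\ll_B(1+|\det g|^{-1})^C(1+\|z(g)\|)^{-B},
\]
continuously in $\varphi$, and $I_\ell$ converges absolutely for large $\re(s)$.
\end{lemma}

\begin{proof}
The vector $e$ generates $V$ under $Y$, the weight $0$ part of $X$, and the weight $\eps$ part of $\rho(X)$. (For $\eps>0$ the last operator is $x$ times a unit of $A$.) Hence the Levi component of $g$ is a polynomial function of $z(g)$. An element $1+b$ with $b\in\fg_{>0}$ fixes $z(1)$ exactly when $[D,b]\in\fg_{>\eps}$, and these linear equations define $N_\eps$. Since orbits of unipotent groups on affine varieties are closed, the first assertion follows.

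Multiplying $\varphi$ by a coordinate on $\fg_{\geq0}/\fg_{>\eps}$ or $V_{\geq0}/V_{>0}$, or differentiating it along $\fg_{\geq1}$, multiplies $\ell(g\varphi)$ by the corresponding coordinate of $z(g)$, up to a constant. In the archimedean case $\ell(g\varphi)$ has polynomial growth of a fixed order, so the estimate follows. In the non-archimedean case use instead the compact support of $\varphi$ and its invariance under small translations. The claims about $I_\ell$ follow from $G=Q_\eps K_v$.
\end{proof}

\begin{lemma}\label{wall}
Let $\eps'$ be sufficiently close to $\eps$. Then $N_\eps\subset N_{\eps'}\subset Q_\eps$, and
\[
\ell'(\varphi)=\int_{N_\eps\backslash N_{\eps'}}\ell(u\varphi)\dd u
\]
defines a map $\cD_\eps\to\cD_{\eps'}$ with $I_{\ell'}=I_\ell$. If $\eps>0$, this map is onto.
\end{lemma}

\begin{proof}
Strict inequalities between weights persist from $\eps$ to $\eps'$. So the group and the affine space can only grow, and the space of translations can only shrink. Everything but surjectivity now follows from Lemma \ref{decay} and Fubini's theorem.

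Let $\eps>0$ and $\ell'\in\cD_{\eps'}$. We may assume $\eps$ rational, since otherwise nothing changes. Subscripts refer to $\eps$. The distribution $\ell'$ is invariant under translation by $\fg_{>1}\times V_{>1-\eps}$. Divide by this space, and take the Fourier transform along $\fg_1\times V_{1-\eps}$. Among the variables of the resulting distribution are
\[
(X',Y',w,j)\in\fg_\eps\times\fg_{-1}\times V_0\times(V_{1-\eps})^*,
\]
where $X',w$ are components of the original variables and $Y',j$ are the dual variables. By the definition of $\cD_{\eps'}$ they range over the affine space $\mathcal Z$ of quadruples which differ from $z_0=(X-D,Y,e,0)$ by terms of $\eps'$-weight greater than $\eps'$, $-1$, $0$ and $\eps'-1$ respectively.

Before the Fourier transform, the element $1+b\in N_\eps$ acts as translation by $([D,b],0)$ if $b\in\fg_1$, and by $([X',b],wb)$ if $b\in\fh_{1-\eps}$. Afterwards it acts as multiplication by the corresponding character. Invariance therefore shows that the distribution is supported on the locus
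\begin{equation}\label{ADHM}
[D,Y']=0,\qquad[Y',\overline{X'}]+\overline\jmath\,w=0,
\end{equation}
and in the archimedean case that it is annihilated by these equations. Here $\overline\jmath:V\to A$ is the $A$-linear map with $\tau\circ\overline\jmath=j$.

\emph{The solutions of \eqref{ADHM} in $\mathcal Z$ form the $N_{\eps'}$-orbit of $z_0$.} The first equation says that $Y'\in\fh$. Write $x'=\overline{X'}$ and work on one factor $E$ of $A$. The vectors $wx'^aY'^b$ indexed by the boxes of $\lambda$ form a basis, because they are unitriangular in the monomial basis. Two matrices whose commutator has rank at most one can be triangularized simultaneously over an algebraic closure \cite{La78,Gu79}. Hence $w\omega\overline\jmath=-\tr_E(\omega[Y',x'])=0$ for every word $\omega$ in $x',Y'$. So $j=0$, and $x'$ commutes with $Y'$.

The annihilator of $w$ in $E[x,y]$ is thus a homogeneous ideal. Monomials of equal weight differ by powers of one monomial of weight zero, which acts nilpotently because $x'$ does. So the ideal is generated by monomials, and it must be the ideal of $\lambda$. The map $x^ay^b\mapsto wx'^aY'^b$ then lies in $N_{\eps'}$ and carries $(x,Y,e)$ to $(x',Y',w)$. After undoing it we have $X'=X-D+[D,b]$ with $b\in\fg_\eps$ of $\eps'$-weight greater than $\eps'$. This is the image of $z_0$ under $1+b\in N_{\eps'}$.

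\emph{The equations \eqref{ADHM} cut out this orbit transversally.} The first is linear. The differential of the second at $z_0$ is onto $\fh$ if weights are unrestricted, since an element orthogonal to its image commutes with $x,y$ and kills $e$. The differential respects degrees in $x$ and $y$. On $\mathcal Z\cap\{Y'\in\fh\}$ it is therefore onto the part of $\fh_{\eps-1}$ of $\eps'$-weight greater than $\eps'-1$, which is where the second expression takes its values.

It follows that we have an invariant distribution on an affine bundle over the orbit, which is $N_\eps\backslash N_{\eps'}$ by Lemma \ref{decay}. Trivialize the bundle by a polynomial section of $N_{\eps'}\to N_\eps\backslash N_{\eps'}$. Invariance makes the distribution the product of the invariant measure and an $N_\eps$-invariant distribution on the fibre over $z_0$ (Frobenius descent, cf.\ \cite[\S2.5]{AG09}). The inverse Fourier transform of the latter is the required $\ell\in\cD_\eps$.
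\end{proof}

\begin{proof}[Proof of Proposition \ref{graded}]
For $\eps=0$ we have $N_0=U_P$, and $I_{\fo,v}=I_\ell$ for the measure $\ell=\overline\psi(\tr(YU))\dd U$ on $(X+\fu)\times\{e\}$. The data defining $\cD_\eps$ change at only finitely many $\eps$. By Lemma \ref{wall}, we get $I_{\fo,v}=I_\ell$ for some $\ell\in\cD_\eps$ with $\eps$ close to $1$.

For such $\eps$ we have $\fg_{>\eps}=\fg_{\geq1}$ and $V_{>0}=V_{\geq1-\eps}$. So $\ell$ is a multiple of $\overline\psi(\tr(Y\,\cdot\,))$ times Haar measure. In the content grading, its support is $(X+(\fg_1\cap\fu)+\fg_{\geq2})\times(e+V_{\geq1})$. Integration over $N_\eps\backslash NU_Q$ adds the directions $[D,\fg_1]$, and yields a multiple of
\[
\varphi\longmapsto\int_\fn\overline\varphi(x+U,e)\,\overline\psi\big(\tau(\tr_A(yU))\big)\dd U.
\]
Now write $g=hl\kappa$ with $h\in N\backslash H$. On each factor of $A$, the Jacobian of $h$ on the fibres defining $\overline\varphi$, divided by $\delta_Q(h)$, is $\prod_c|\det h_c|_E^{d_{c-1}-d_{c+1}-[c>0]}$. This accounts for the exponents in \eqref{Z} and \eqref{specialize}.
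\end{proof}

\section{Cancellation of poles}\label{poles}

Let $E$ be a local field with Tate zeta factor $\zeta_E$, and let $\lambda$ be a diagram. For a set $\theta$ of boxes, let $s_\theta$ be the sum of the $s_c$ over the contents of its boxes, with multiplicity. For a box $\beta$, let $\theta(\beta)$ be its rim hook, which consists of the last box of each diagonal that meets the hook of $\beta$. The number $\eta_c$ is $1$ if the last box of content $c$ has a right neighbour, and $0$ otherwise. Hence \eqref{specialize} gives
\begin{equation}\label{hook}
s_{\theta(\beta)}=h(\beta)s-a(\beta).
\end{equation}

Two classical results will be used.
\begin{itemize}
\item[(a)] \cite[Theorem 5.1]{Ga81} The sum of $\prod_\beta q^{-s_{\{\beta\}}\pi(\beta)}$ over all $\pi:\lambda\to\mathbb Z_{\geq0}$ which increase weakly along rows and columns is $\prod_\beta(1-q^{-s_{\theta(\beta)}})^{-1}$.
\item[(b)] \cite{JPSS83,J09} Take holomorphic sections of the principal series of $\GL_d(E)$ induced from $(|\cdot|^{\nu_i})$ and $(|\cdot|^{\nu'_j})$. Their Jacquet integrals continue holomorphically to all $\nu,\nu'$. The $\GL(d)\times\GL(d)$ Rankin--Selberg integral of these Whittaker functions and a Schwartz function on $E^d$ converges for large $\re(s)$, locally uniformly in $\nu,\nu'$. For generic $\nu,\nu'$ it is an entire multiple of $\prod_{i,j}\zeta_E(s+\nu_i+\nu'_j)$.
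\end{itemize}

\begin{lemma}\label{Zlemma}
The quotient $Z(\mathbf s;\Psi)/\prod_{\beta}\zeta_E(s_{\theta(\beta)})$ extends to an entire family of tempered distributions. If $E$ is non-archimedean with residue cardinality $q$, it is a Laurent polynomial in the $q^{-s_c}$. This polynomial is constant if $\psi_E$ is unramified and $\Psi$ is the characteristic function of the integral points. In general its degree is bounded linearly in terms of the valuations that describe the support of $\Psi$, its period lattice and the conductor of $\psi_E$.
\end{lemma}

\begin{proof}
We bound the poles in two ways.

\emph{First bound.} Write $h=t\kappa$ with $t=(t_\beta)$ diagonal and $\kappa$ in the maximal compact subgroup. Count the matrix entries of $\fn$ and of $\operatorname{Lie}N$ that begin or end at a box $\beta$ of content $c$. One finds that the Jacobian of $t$ on $\fn$, divided by its Jacobian on $N$, contains $|t_\beta|$ to the power $d_c-d_{c-1}-[c=0]$. Hence
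\begin{equation}\label{torus}
Z(\mathbf s;\Psi)=\int\Psi^\sharp\big(t_{\beta_0},(t_{\beta'}/t_\beta)\big)\prod_\beta|t_\beta|^{s_{\{\beta\}}}\dd^\times t_\beta.
\end{equation}
Here $\beta_0$ is the box $x^0y^0$, and $\beta'$ runs over the right and lower neighbours of each box $\beta$. The Schwartz function $\Psi^\sharp$ is obtained from $\Psi$ by averaging over $\kappa$, taking the Fourier transform along $\fn$, and restricting. The unramified case is now (a).

Suppose that $\Psi^\sharp$ is supported in the unit polydisc. List the boxes by decreasing $|t_\beta|$, breaking ties in the order of reading. This cuts the domain into finitely many sectors. On each of them take as coordinates $t_{\beta_0}$ and the ratios of consecutive $t_\beta$ in the list. These range over discs, and the arguments of $\Psi^\sharp$ are monomials in them. Their exponents are the $s_\theta$, where $\theta$ runs over the final segments of the list, and each such $\theta$ is a skew diagram $\lambda/\mu$. By Tate's local theory,
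\begin{equation}\label{skew}
Z(\mathbf s;\Psi)\Big/\prod_{\mu\subsetneq\lambda}\zeta_E(s_{\lambda/\mu})\quad\text{is entire}.
\end{equation}
The support condition is harmless, since multiplying $t_{x^ay^b}$ by $\alpha^{a+b+1}$ multiplies all arguments of $\Psi^\sharp$ by $\alpha$. In the archimedean case decompose $\Psi^\sharp$ dyadically. Rescaling each piece costs a power of its radius, which rapid decay absorbs. This proves \eqref{skew} in general, with continuity in $\Psi$ and with the stated kind of bound on degrees.

A skew diagram $\theta=\lambda/\mu$ is determined by the linear form $s_\theta$, and the first non-zero coefficient of this form is $1$. So no two of these forms are proportional. Those which are \emph{interval sums} $s_c+s_{c+1}+\dots+s_{c'}$ belong exactly to the rim hooks. It remains to show that each polar hyperplane of $Z$ is a level set of an interval sum. By density we may assume that $\Psi$ is a product of functions $\Psi_c$ on $\Hom_E(V_c,V_{c+1})$ and a function on $V_0$.

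\emph{Second bound.} The inner integral in \eqref{Z} now factors into kernels $k_c(h_c,h_{c+1})$ and a function of $eh_0$. Order each diagonal from the top, so that $N=\prod N^{(c)}$ is lower unitriangular. For $c\geq0$ the relevant component of $x+\fn$ is $N^{(c)}x$, and the phase is the sum of the subdiagonal entries. Thus, for the standard generic character $\chi$,
\[
k_c(g,h)=\int_{N^{(c)}}\Psi_c(g^{-1}u^{-1}xh)\,\chi(u)\dd u.
\]
Integration over $N^{(c+1)}\backslash\GL(V_{c+1})$ against $k_c(g,h)|\det h|^z$ therefore sends the Jacquet integral $\int\xi(uh)\chi(u)\dd u$ of a section $\xi$, induced from the upper triangular group, to the Jacquet integral of the section
\[
g\longmapsto\int_{\GL(V_{c+1})}\Psi_c(g^{-1}xh)\,\xi(h)\,|\det h|^z\dd h.
\]
The inducing exponents increase by $z$, and one constant exponent is appended if $d_c>d_{c+1}$. By the Iwasawa decomposition the last integral is a Tate integral in the diagonal entries of $h$, whose arguments are the increased exponents up to constants.

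Integrate out the $h_c$ with $c>0$ in this way, starting from the largest $c$. All integrals converge absolutely when all $\re(s_c)$ are large. The result is the Jacquet integral on $\GL(V_0)$ of a meromorphic section. Its poles lie on level sets of interval sums, and its exponents have the form $s_1+\dots+s_{c'}+\mathrm{const}$ with $c'\geq0$.

For $c<0$, Plancherel's formula rewrites $k_c$, up to powers of determinants, as an integral of $\widehat{\Psi_c}$ over the corresponding component of $y+\fn^\perp$. This is a kernel of the same form, with $x,y$ interchanged and $\chi$ inverted. So the $h_c$ with $c<0$ can be integrated out likewise. What remains is a Rankin--Selberg integral over $h_0$, with parameter $s_0+\mathrm{const}$.

By (b), the polar hyperplanes that involve $s_0$ are level sets of the forms $s_0+\nu_i+\nu'_j$, which are interval sums up to constants. The other polar hyperplanes meet the region where $\re(s_0)$ is large, so they are poles of the two sections.
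\end{proof}

Let $\zeta_{\fo,v}$ be the Euler factor of \eqref{zeta} at $v$, and put $e_v(s;\varphi)=I_{\fo,v}(s;\varphi)/\zeta_{\fo,v}(s)$. Call a finite place \emph{good} if $\psi_v$ is unramified, $\varphi$ is the characteristic function of the integral points, integral points have volume one, and $O_v[t]/(\rho)$ is the maximal order of $A$. For given global data almost all places are good.

If $F$ is a number field, let $\Delta_v$ be the largest of $|r|_v$ and $|r-r'|_v^{-1}$, for roots $r\neq r'$ of $\rho$, and of $q_v$. We put $q_v=2$ for $v\mid\infty$.

\begin{proposition}\label{local}
The function $e_v(s;\varphi)$ is entire, and it equals $1$ at good places. Suppose that $F$ is a number field, that the finite part of the global test function is fixed, and that $s$ lies in a fixed compact set. Then $|e_v|\leq\Delta_v^C$ for finite $v$, and $|e_v|\leq\Delta_v^C\|\varphi\|$ for $v\mid\infty$. The constant $C$ and the Schwartz seminorm $\|\cdot\|$ do not depend on $\fo$ or $v$.
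\end{proposition}

\begin{proof}
Let $v$ be finite. On the support of the integrand in Proposition \ref{graded}, $D^l$ is bounded. Then so is the conjugate by $l$ of the maximal order $O_A$, and the lattice $O_v^nl^{-1}$ is within a bounded distance of its $O_A$-span. As $H$ is transitive on graded $O_A$-lattices, $l$ is bounded modulo $H$. The integral is thus a finite sum, and $e_v$ is a Laurent polynomial in $q_v^{-s}$ by Lemma \ref{Zlemma} and \eqref{hook}.

At a good place only $l\in H\cdot L(O_v)$ contributes. The form $\tau$ is perfect on $O_A$, so the unramified case of Lemma \ref{Zlemma} applies and $e_v$ is constant. Letting $s\to+\infty$ in \eqref{Io}, where only $h\in M(O_v)$ survives, shows that $e_v=1$.

For a number field, a basis of $O_A$ is given by polynomials in $D$ with coefficients of size $\Delta_v^{O(1)}$, by Lagrange interpolation. So $l$ and $l^{-1}$ may be taken of size $\Delta_v^{O(1)}$, and by Lemma \ref{Zlemma} the degree of $e_v$ is $O(\log\Delta_v/\log q_v)$. In \eqref{Io}, $h$ is a polynomial in $(X^h,Y^h,eh)$ with coefficients of size $\Delta_v^{O(1)}$. Hence $\|h\|\leq\Delta_v^{O(1)}$ on the support, which gives $|e_v|\leq\Delta_v^{O(1)}$ on the line $\re(s)=n+1$. This bounds the coefficients of $e_v$, and the estimate follows.

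Let $v\mid\infty$. For a nilpotent class $H=L$, so Proposition \ref{graded} and Lemma \ref{Zlemma} give an entire family of tempered distributions, over $\mathbb R$ or $\mathbb C$. In general let $S$ be the semisimple part of $X$. Its centralizer $G_S$ is a product of groups $\GL_{|\lambda|}(E)$, one for each factor of $A$, on which $(X-S,Y,e)$ is the standard nilpotent triple of shape $\lambda$. Since $\operatorname{ad}X$ is invertible on $\fu/(\fu\cap\fg_S)$, conjugation is a bijection with constant Jacobian
\[
\big(X+(\fu\cap\fg_S)\big)\times^{U_P\cap G_S}U_P\longrightarrow X+\fu,
\]
and it preserves the phase. Therefore
\[
e_v(s;\varphi)=c'\int_{G_S\backslash G}e^{\mathrm{nil}}\big(s;(g\varphi)(S+\cdot\,,\cdot)\big)\,|\det g|^s\dd g.
\]
Here $e^{\mathrm{nil}}$ is one of finitely many tensor products of nilpotent families. The constant $c'$ and the change of basis have size $\Delta_v^{O(1)}$.

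Repeat the lattice argument with inner products, averaging over the maximal compact subgroup of $k[S]^\times$. It shows that each coset has a representative with $\|g^{\pm1}\|\leq(\Delta_v(1+\|S^g\|))^{O(1)}$. So the integrand and the volume grow polynomially in $\Delta_v(1+\|S^g\|)$. Now $S=p(X)$ for a polynomial $p$ with coefficients of size $\Delta_v^{O(1)}$, which we choose congruent to $r$ modulo $(t-r)^n$ for each root $r$. Multiplying $\varphi$ by $(1+\|p(\cdot)\|^2)^B$ multiplies the integrand by $(1+\|S^g\|^2)^B$. Taking $B$ large proves convergence for all $s$, and the estimate. For large $\re(s)$ the same bound holds with absolute values inside the nilpotent integral, which justifies the unfolding.
\end{proof}

\section{The mirabolic trace formula}

\begin{theorem}[Mirabolic trace formula for $\mathfrak{gl}(n)$]\label{main}
Let $F$ be a global field and $\Phi\in\cS(V(\A))$. The distribution
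\[
f\longmapsto I(s;f,\Phi)=\sum_\fo I_\fo(s;f,\Phi)
\]
on $\cS(\fg(\A))$ has the following properties.
\begin{itemize}
\item The sum and the integrals \eqref{Io} converge absolutely for $\re(s)>1$.
\item Each $I_\fo$ is an entire multiple of $\zeta_\fo$. The sum converges locally uniformly outside a discrete set, and continues $I$ meromorphically to $\mathbb C$.
\item $I(s;f,\Phi)=I(s;\widehat f,\Phi)$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\varphi=f\otimes\Phi$ factors over the finite places. Proposition \ref{local} shows that $I_\fo/\zeta_\fo$ is entire. The integral $I_\fo$ involves only matrices with the characteristic polynomial of $\fo$. So for a function field only finitely many classes contribute.

For a number field, the characteristic polynomials that contribute have coefficients in a fixed fractional ideal. Let $\|\fo\|$ be $2$ plus the largest archimedean absolute value of these coefficients. By the product formula, the product of the $\Delta_v$ over the places that are not good is $\|\fo\|^{O(1)}$, and so are the discriminants of the $E_i$. The poles of all the $\zeta_\fo$ lie in one finite set. On a compact set avoiding it, the convexity bound gives $\zeta_\fo(s)\ll\|\fo\|^{O(1)}$. Proposition \ref{local} now yields
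\[
|I_\fo(s;\varphi)|\leq\|\fo\|^C\,\|\varphi_\infty\|.
\]
Multiplying $\varphi_\infty$ by a polynomial in the real coordinates of the characteristic polynomial multiplies $I_\fo$ by the value of that polynomial at $\fo$. So $C$ may be replaced by any negative number, at the cost of changing the seminorm. This proves the second assertion, and bounds $\sum_\fo|I_\fo(s;\varphi)|$ by a seminorm of $\varphi_\infty$. The third assertion follows from Proposition \ref{unfolding} by continuation.

For the first assertion, let $\varphi^0$ be the $K$-invariant product of Gaussians and characteristic functions of integral points. For $m\geq1$ put $\varphi^m=\varphi^0(\,\cdot\,/\alpha_m)$, where the idele $\alpha_m$ has archimedean components $m$ and a fixed finite part. For $\varphi^m$ and real $s=\sigma$, the integrand in \eqref{Io} is non-negative. Since $\zeta_\fo$ is holomorphic for $\re(s)>1$, Landau's theorem shows that the integral converges for $\sigma>1$. The bound just proved gives $\sum_\fo I_\fo(\sigma;\varphi^m)\ll m^{O(1)}$.

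Given any $\varphi$, the finite part of $\alpha_m$ can be chosen so that, for all $\kappa\in K$ and all standard $P$,
\[
|(\kappa\varphi)_P(X,Y,w)|\leq\sum_mb_m\,(\varphi^0)_P(X/\alpha_m,Y/\alpha_m,w/\alpha_m),
\]
with $b_m$ rapidly decreasing. In \eqref{Io}, translate $h$ by the central element of $M(\A)$ that acts as $\alpha_m^{2(i-1)}$ on $W_i$. This multiplies $Y$ by $\alpha_m^2$, and turns the contribution of the $m$th term into $b_mI_\fo(\sigma;\varphi^m)$ times a power of $|\alpha_m|$. The sum of the absolute integrals is therefore $\ll\sum_mb_mm^{O(1)}<\infty$.
\end{proof}

\begin{remark}\label{square}
The second bound in Lemma \ref{Zlemma} cannot be omitted. For the nilpotent class of shape $(2,2)$, the centralizer of $(X,Y)$ in $M$ is $(k[t]/(t^2))^\times$, and integration over it is a Tate integral for $\zeta_k(4s-1)$. If $(\kappa f)_P$ in \eqref{Io} is replaced by an arbitrary Schwartz function, this factor produces poles that $\zeta_{\fo,v}$ does not have. They cancel only after integration over $K_v$. A calculation on $M$ alone, such as the one given for \cite[Proposition 4.3]{Ch20}, therefore does not suffice.
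\end{remark}

\begin{thebibliography}{JPSS83}

\bibitem[AG09]{AG09} A.~Aizenbud and D.~Gourevitch, Generalized Harish-Chandra descent, Gelfand pairs, and an Archimedean analog of Jacquet--Rallis's theorem, \emph{Duke Math. J.} 149 (2009).

\bibitem[A78]{A78} J.~Arthur, A trace formula for reductive groups I, \emph{Duke Math. J.} 45 (1978).

\bibitem[C02]{C02} P.-H.~Chaudouard, La formule des traces pour les alg\`ebres de Lie, \emph{Math. Ann.} 322 (2002).

\bibitem[Ch20]{Ch20} S.~Cheng, On the mirabolic trace formula for $\mathfrak{gl}(n)$, arXiv:2002.08906.

\bibitem[ER09]{ER09} J.~Engel and M.~Reineke, Smooth models of quiver moduli, \emph{Math. Z.} 262 (2009).

\bibitem[Ga81]{Ga81} E.~R.~Gansner, The Hillman--Grassl correspondence and the enumeration of reverse plane partitions, \emph{J. Combin. Theory Ser. A} 30 (1981).

\bibitem[GGS17]{GGS17} R.~Gomez, D.~Gourevitch and S.~Sahi, Generalized and degenerate Whittaker models, \emph{Compos. Math.} 153 (2017).

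\bibitem[Gu79]{Gu79} R.~M.~Guralnick, A note on pairs of matrices with rank one commutator, \emph{Linear and Multilinear Algebra} 8 (1979/80).

\bibitem[J09]{J09} H.~Jacquet, Archimedean Rankin--Selberg integrals, \emph{Contemp. Math.} 489 (2009).

\bibitem[JPSS83]{JPSS83} H.~Jacquet, I.~I.~Piatetski-Shapiro and J.~Shalika, Rankin--Selberg convolutions, \emph{Amer. J. Math.} 105 (1983).

\bibitem[JZ87]{JZ87} H.~Jacquet and D.~Zagier, Eisenstein series and the Selberg trace formula II, \emph{Trans. Amer. Math. Soc.} 300 (1987).

\bibitem[La78]{La78} T.~J.~Laffey, Simultaneous triangularization of matrices---low rank cases and the nonderogatory case, \emph{Linear and Multilinear Algebra} 6 (1978/79).

\bibitem[L24]{L24} W.~Lu, On the geometric side of the Jacquet--Rallis relative trace formula, arXiv:2407.14952.

\bibitem[MW95]{MW95} C.~M\oe glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.

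\bibitem[N99]{N99} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Amer. Math. Soc., 1999.

\bibitem[R17]{R17} T.~Rossmann, Enumerating submodules invariant under an endomorphism, \emph{Math. Ann.} 368 (2017).

\bibitem[S72]{S72} R.~P.~Stanley, Ordered structures and partitions, \emph{Mem. Amer. Math. Soc.} 119 (1972).

\bibitem[Y26]{Y26} L.~Yang, A coarse Jacquet--Zagier trace formula for $\GL(n)$, with applications, \emph{Algebra Number Theory} 20 (2026), no.~5.

\bibitem[Z81]{Z81} D.~Zagier, Eisenstein series and the Selberg trace formula I, in \emph{Automorphic forms, representation theory and arithmetic}, Springer, 1981.

\end{thebibliography}

\end{document}
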